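\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\CB}{\mathcal B}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CX}{\mathcal X}
\newcommand{\s}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Freezing on the Fibonacci quasicrystal]
{A short proof of freezing on the Fibonacci quasicrystal}
\author{Claude}
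\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruin and Leplaideur stated that potentials of size $1/n$ at distance $2^{-n}$ from the Fibonacci subshift have a freezing phase transition. We give a short proof, which needs neither an inducing scheme nor special words. The original statement omits a positivity hypothesis and, for the high temperature phase, a regularity hypothesis; examples show that it fails without them. We also shorten the proof that the associated renormalization converges.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This paper is about equilibrium states that settle on a quasi-crystal at positive temperature. For a continuous potential $\varphi$ on the full shift, the \emph{pressure function} is
$$
\CP(\be):=\Ptop(\be\varphi),\qquad
\Ptop(\chi):=\sup_\mu\Big\{h_\mu+\int\chi\,d\mu\Big\}.
$$
Here $\mu$ runs over the invariant probability measures, $h_\mu$ is the entropy, and the maximizers are the \emph{equilibrium states}. A phase transition is \emph{freezing} if $\CP$ is affine beyond it.

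Hofbauer \cite{Hof} gave potentials that freeze on a fixed point. Bruin and Leplaideur replaced the fixed point by the Thue--Morse subshift \cite{BL1} and by the Fibonacci subshift \cite{BL}. They induce on a cylinder and sort the return paths by their \emph{accidents}, the times at which the distance to the subshift fails to double. This requires a classification of bi-special words and the estimation of a series over all sequences of accidents. The approach was pursued for other substitutions in \cite{BHL,Emme}, and a lower bound for the Fibonacci transition point is given in \cite{IL}.

B\'edaride, Cassaigne, Hubert and Leplaideur \cite{BCHL} report gaps in the proofs of freezing in \cite{BL1,BL}. They settle the Thue--Morse case, again by inducing, with an infinite matrix indexed by bi-special words. Chazottes, Kucherenko and Quas \cite{CKQ} obtain freezing on arbitrary subshifts by other means. For the Fibonacci subshift their potential is two-sided and has size $(\log n)/n$ instead of $1/n$.

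Our proof rests on two observations.

$\bullet$ Accidents disappear if the agreement with the subshift is measured symmetrically around a site. The radius of agreement changes by at most one from a site to the next. We cut a sequence into blocks of length comparable to this radius. Each block then has energy bounded below and can be chosen in boundedly many ways, so a geometric series proves freezing. The cutting is a Whitney decomposition, and dyadic tilings were already used to prove freezing in \cite{CKQ}. We avoid their logarithm by counting each block given its past.

$\bullet$ Before the transition, the pressure exceeds the maximum of the potential. For interval maps this is the condition of Hofbauer and Keller \cite{HK} for quasi-compactness of the transfer operator. We prove quasi-compactness directly, borrowing the idea of averaged oscillations from \cite{Kel} and that of finite rank approximation from \cite{BK}.

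\subsection{Results}
Let $\s$ be the shift on $\Sigma=\{0,1\}^\N$, with metric $d(x,y)=2^{-\min\{n\,:\,x_n\ne y_n\}}$. We write $|v|$ for the length of a word $v$, $[v]$ for its cylinder, and $S_nf=\sum_{j<n}f\circ\s^j$. The Fibonacci substitution
$$H:\quad 0\mapsto01,\qquad 1\mapsto0$$
fixes the sequence $\rho=0100101001001\ldots$. The orbit closure $\K$ of $\rho$ carries a unique invariant probability $\mu_\K$, which has zero entropy.

A word is \emph{admissible} if it occurs in $\rho$; the words $11$ and $10101$ are not. For $x\notin\K$ let $w(x)$ be the longest admissible prefix of $x$ and $\de(x):=|w(x)|\ge1$. Put $\de=\infty$ on $\K$, so that $d(x,\K)=2^{-\de(x)}$.

For $\al>0$, the class $\CX_\al$ of \cite{BL} consists of the non-negative functions
$$V=\frac{g+h}{\de^{\al}},\qquad g,h\text{ continuous},\quad g>0,\quad h|_\K=0.$$
They are continuous and vanish on $\K$. The function $g$ is called the \emph{density} of $V$. The renormalization operator is
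$$(\CR V)(x)=\sum_{0\le e<|H(x_0)|}V(\s^eH(x)).$$
If $w(x)$ contains $\kappa_0$ zeros and $\kappa_1$ ones, and $\ga=\frac{1+\sqrt5}2$, set
$$
X(x):=\begin{cases}\kappa_0+\kappa_1/\ga+\ga&\text{if }x\in[0],\\
\ga\kappa_0+\kappa_1+\ga^2&\text{if }x\in[1],\end{cases}
\qquad
\wt V(x):=\log\frac{X(x)}{X(x)-1},
$$
and let $\wt V=0$ on $\K$. The first result is \cite[Theorem 1]{BL}, which explains the role of the exponent $\al=1$.

\begin{theorem}\label{theo-fix}
The function $\wt V$ belongs to $\CX_1$ and is fixed by $\CR$. If $V\in\CX_\al$ has density $g$, then
$$
\lim_{k\to\infty}\CR^kV(x)=\begin{cases}
\infty&\text{if }\al<1\text{ and }x\notin\K,\\
0&\text{if }\al>1,\\
\wt V(x)\int g\,d\mu_\K&\text{if }\al=1.
\end{cases}
$$
\end{theorem}

The main result is the phase transition, \cite[Theorem 2]{BL}. It is stated there for every $V\in\CX_1$, and in that generality it is false. We use two conditions:
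\begin{itemize}
\item[(C1)] $\int V\,d\mu>0$ for every invariant probability $\mu\ne\mu_\K$;
\item[(C2)] the function $x\mapsto d(x,\K)V(x)$ is H\"older continuous.
\end{itemize}

\begin{theorem}\label{theo-pt}
Let $\varphi=-V$, where $V\in\CX_1$ satisfies {\rm(C1)}. There is $\be_c\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item On $[0,\be_c)$ we have $\CP>0$. If {\rm(C2)} holds, then on this interval $\CP$ is analytic and $\be\varphi$ has a unique equilibrium state, which has full support.
\item For $\be>\be_c$ we have $\CP(\be)=0$, and the only equilibrium state of $\be\varphi$ is $\mu_\K$.
\end{enumerate}
For $V=1/\de$ and for $V=\log(1+1/\de)$ we have $\be_c\le44$.
\end{theorem}

Condition (C1) holds if $V>0$ off $\K$, which is used tacitly in the last subsection of \cite{BL}. It is also necessary for (2). Thus we prove (2) for every $V\in\CX_1$ for which it is true.

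Condition (C2) holds if $V(x)$ depends only on $w(x)$. Indeed, either $w(x)=w(y)$, or both $x$ and $y$ lie within $d(x,y)$ of $\K$; so $d(\cdot,\K)V$ is Lipschitz. This covers $\wt V$, $1/\de$, and the potential $\log(1+1/\de)$ treated in detail in \cite{BL}. The condition is preserved by sums and by multiplication with H\"older functions, so it also holds whenever $g+h$ is H\"older. Without (C2), analyticity and full support can both fail.

\subsection{Outline of the paper}
Section~\ref{sec-prelim} contains three combinatorial lemmas, and Section~\ref{sec-fix} proves Theorem~\ref{theo-fix}. Theorem~\ref{theo-pt} is proved in Sections~\ref{subsec-model}--\ref{subsec-high}; of the preceding material it uses only Section~\ref{subsec-K}. The examples concerning (C1) and (C2) are in Section~\ref{subsec-ex}.

\section{Properties of $\K$, $H$ and $\CR$}\label{sec-prelim}

\subsection{The set $\K$ and the golden rotation}\label{subsec-K}
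We use the classical Sturmian coding \cite[Chapter 2]{Lot}. The points $j\ga$, $0\le j\le n$, cut $\R/\Z$ into $n+1$ \emph{arcs of order $n$}. These correspond bijectively to the admissible words of length $n$, and the arc of a word is contained in the arc of each of its prefixes.

\begin{lemma}\label{lem-ext}
An admissible word of length $n\ge1$ is a prefix of at most $24$ admissible words of length $2n$.
\end{lemma}

\begin{proof}
If $q\ge1$ and $p$ is the integer nearest to $q\ga$, then
$$1\le|p^2-pq-q^2|=|p-q\ga|\,(p+q/\ga)\le3q\,|p-q\ga|.$$
So the arcs of order $2n$ have length at least $1/(6n)$.

Now take a Fibonacci number $q\in(n/2,n]$ and let $p$ be the next one. They are coprime and $|\ga-p/q|<q^{-2}$. The points $j\ga$, $0\le j<q$, are therefore obtained from the equally spaced points $jp/q$ by moves shorter than $1/q$, all in one direction. So the arcs of order $n$ have length at most $2/q<4/n$, and each contains at most $24$ arcs of order $2n$.
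\end{proof}

\subsection{The action of $H$ on admissible prefixes}

\begin{lemma}\label{lem-H}
If $x\notin\K$, then $H(x)\notin\K$ and $w(H(x))=H(w(x))0$. If moreover $x\in[0]$, then $w(\s H(x))$ is this word without its first digit.
\end{lemma}

\begin{proof}
In $\rho=H(\rho_0)H(\rho_1)\cdots$ the zeros are exactly the first digits of the words $H(\rho_i)$. Hence a word $v$ is admissible if and only if $H(v)0$ is.

Write $w=w(x)$, so that $H(w)0$ is admissible. If $x=w1\ldots$, then $H(x)$ begins with $H(w)00=H(w1)0$, which is not admissible. If $x=w0\ldots$, then $H(x)$ begins with $H(w)01$. This is not admissible either, since in $\rho$ it would continue as $H(w)010=H(w0)0$. Finally, if $x\in[0]$ then $\s H(x)\in[1]$, and every $1$ in $\rho$ is preceded by $0$. This gives the last claim.
\end{proof}

\subsection{Iterates of the renormalization operator}
Index the Fibonacci numbers by $F_0=F_1=1$, so that $|H^k(0)|=F_{k+1}$ and $|H^k(1)|=F_k$. Given $x$, put $m_k:=|H^k(x_0)|$ and $N_k:=\de(H^k(x))$. For $x\notin\K$, Lemma~\ref{lem-H} gives $w(H^k(x))=H^k(w(x))H^{k-1}(0)\cdots H(0)0$, whence
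\begin{equation}\label{eq-Nk}
N_k=F_{k+1}\kappa_0+F_k\kappa_1+F_{k+2}-2.
\end{equation}

\begin{lemma}\label{lem-R}
We have $\CR^kV(x)=\sum_{j<m_k}V(\s^jH^k(x))$. If $x\notin\K$, then $\de(\s^jH^k(x))=N_k-j$ for $0\le j<m_k$.
\end{lemma}

\begin{proof}
Both claims are trivial for $k=0$. Assume them for $k$ and put $y=H^k(x)$. Each $j<m_{k+1}$ is uniquely of the form $|H(y_0\ldots y_{i-1})|+e$ with $0\le i<m_k$ and $0\le e<|H(y_i)|$, and then
$$\s^jH(y)=\s^eH(\s^iy).$$
So the first claim for $k$, applied to $\CR V$, gives it for $k+1$. The second claim for $k$ says that the words $w(\s^iy)$, $i<m_k$, all end at the same place of $y$. By Lemma~\ref{lem-H}, the words $w(\s^eH(\s^iy))$ then all end at the same place of $H(y)$.
\end{proof}

\section{Proof of Theorem~\ref{theo-fix}}\label{sec-fix}
As in \cite{BL}, we read $\CR^kV$ as a weighted Riemann sum. It vanishes on $\K$, because $H(\K)\subset\K$.

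Let $x\notin\K$. By \eqref{eq-Nk}, $N_k/m_k\to X:=X(x)>1$, and so $N_k-m_k\to\infty$. Choose $z_k\in\K$ with the same first $N_k$ digits as $H^k(x)$. Lemma~\ref{lem-R} and the uniform continuity of $g+h$ give
$$
m_k^{\al-1}\,\CR^kV(x)=\frac1{m_k}\sum_{j<m_k}\xi\Big(\frac j{m_k}\Big)\,g(\s^jz_k)+o(1),
\qquad \xi(t):=(X-t)^{-\al}.
$$
By unique ergodicity, $\frac1nS_ng\to\int g\,d\mu_\K$ uniformly on $\K$. If $\xi$ were the indicator of an interval, the average above would therefore tend to $\int_0^1\xi\,dt\int g\,d\mu_\K$. This extends to step functions and, by uniform approximation, to our $\xi$. Thus
$$
m_k^{\al-1}\,\CR^kV(x)\longrightarrow\int_0^1\frac{dt}{(X-t)^\al}\ \int g\,d\mu_\K\ \in(0,\infty).
$$
The three limits follow, since for $\al=1$ the first integral is $\wt V(x)$.

In particular $\wt V=\lim_k\CR^k(1/\de)$. As $\CR$ commutes with pointwise limits, $\CR\wt V=\wt V$. Finally, $\de\wt V$ is positive and locally constant off $\K$. As $\de(x)\to\infty$, the digit frequencies in $w(x)$ converge, so $X/\de$ has a positive limit on each of $[0]$ and $[1]$. Hence $\de\wt V$ extends to a positive continuous function on $\Sigma$, and $\wt V\in\CX_1$.\qed

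\section{Proof of Theorem~\ref{theo-pt}}\label{sec-pt}
We use the variational principle in the following form \cite[Chapter 9]{Wal}. A continuous real function $\chi$ on the one-sided or two-sided full shift has an equilibrium state, and
\begin{equation}\label{eq-vp}
\sum_{|v|=n}e^{S_n\chi(x^v)}=e^{n\Ptop(\chi)+o(n)},
\end{equation}
uniformly over all choices of points $x^v\in[v]$.

\subsection{The case $1/(n+1)$}\label{subsec-model}
Freezing comes from one inequality.

\begin{proposition}\label{prop-ent}
Every invariant probability $\mu$ on $\Sigma$ satisfies
$$h_\mu\le44\int\frac{d\mu}{\de+1}.$$
\end{proposition}

\begin{proof}
\emph{Step 1: a symmetric potential.}
Extend $\mu$ to an invariant measure on $\{0,1\}^\Z$; its entropy is unchanged. For a two-sided sequence $x$ let
$$r_j(x):=\sup\{r\ge0:\ x_{j-r}\ldots x_{j+r-1}\text{ is admissible}\}.$$
Subwords of admissible words are admissible, so
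\begin{equation}\label{eq-lip}
r_j-1\le r_{j+1}\le r_j+1.
\end{equation}
The function $U:=1/(1+r_0)$ is continuous. By invariance, $\mu(r_0\ge k)=\mu(\de\ge2k)$ for all $k$, and hence
$$\int U\,d\mu=\int\frac{d\mu}{1+\lfloor\de/2\rfloor}\le2\int\frac{d\mu}{\de+1}.$$
It is thus enough to prove that $\Ptop(-22U)\le0$. For $|v|=n$, let $x^v$ equal $v$ at the sites $0,\dots,n-1$ and $1$ elsewhere. By \eqref{eq-vp}, it suffices to bound
$$Z_n:=\sum_{|v|=n}\exp\Big(-22\sum_{i=0}^{n-1}\frac1{1+r_i(x^v)}\Big)$$
independently of $n$.

\emph{Step 2: counting blocks.}
Let $x=x^v$. Since $11$ is not admissible, all $r_j$ are finite and $r_0\le1$. Cut $x_0x_1x_2\ldots$ into consecutive blocks by this rule: the length of the block that starts at $j$ is the least $\ell\in\{1,2,4,8,\dots\}$ with $r_j<4\ell$. So the first block has length $1$, and $r_j\ge2\ell$ whenever $\ell\ge2$. Consider a block with start $j$ and length $\ell$.
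\begin{itemize}
\item[(a)] By \eqref{eq-lip}, $1+r_i\le5\ell$ at each of its $\ell$ sites. So the sum of $1/(1+r_i)$ over the block is at least $1/5$.
\item[(b)] By \eqref{eq-lip}, $r_{j+\ell}<5\ell$, and $r_{j+\ell}\ge\ell$ if $\ell\ge2$. So the next block has length $\ell/2$, $\ell$ or $2\ell$.
\item[(c)] Given $\ell$ and the digits to the left of $j$, there are at most $24$ possibilities for the block. This is trivial if $\ell=1$. Otherwise $x_{j-\ell}\ldots x_{j+\ell-1}$ is admissible and Lemma~\ref{lem-ext} applies.
\end{itemize}
By (b) and (c), as $v$ varies there are at most $72^m$ possibilities for the first $m$ blocks. If exactly $m$ blocks start in $[0,n)$, then they determine $v$, and $m-1$ of them lie inside $[0,n)$. By (a),
$$Z_n\le\sum_{m\ge1}72^m\,e^{-22(m-1)/5},$$
which is finite because $e^{22/5}>81$.
\end{proof}

\subsection{The general case $V\in\CX_1$}\label{subsec-gen}
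Assume (C1). We claim that there is a constant $B$ such that
\begin{equation}\label{eq-B}
h_\mu\le B\int V\,d\mu\qquad\text{for every invariant probability }\mu.
\end{equation}
Since $g+h>0$ on $\K$, there are $N$ and $c>0$ with $V\ge c/\de$ on $\{\de\ge N\}$. If $V>0$ off $\K$, we can take $N=1$, and Proposition~\ref{prop-ent} gives \eqref{eq-B}. For $1/\de$ and $\log(1+1/\de)$, which are at least $1/(\de+1)$, it gives $B=44$.

In general we must also bound $\mu(\de<N)$ by a multiple of $\int V\,d\mu$. The set $E=\{V=0\}\setminus\K=\{V=0,\ \de<N\}$ is compact. By (C1) it carries no invariant probability, so it contains no forward orbit. By compactness, $\bigcap_{j=0}^m\s^{-j}E=\emptyset$ for some $m$. If $\de(\s^mx)<N$, then none of $x,\dots,\s^mx$ is in $\K$, and so $S_{m+1}V(x)>0$. These $x$ form a compact set, on which $S_{m+1}V\ge c'>0$. Therefore $c'\mu(\de<N)\le(m+1)\int V\,d\mu$, and \eqref{eq-B} follows.

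The function $\CP$ is continuous and non-increasing, and $\CP(0)=\log2$. The measure $\mu_\K$ shows that $\CP\ge0$, and \eqref{eq-B} shows that $\CP(B)=0$. Let $\be_c\in(0,B]$ be the first zero of $\CP$. For $\be>\be_c$ and $\mu\ne\mu_\K$, condition (C1) gives
$$h_\mu-\be\int V\,d\mu<h_\mu-\be_c\int V\,d\mu\le0,$$
while the left side vanishes for $\mu_\K$. This proves (2), the first assertion of (1), and the bound $\be_c\le44$ for the two model potentials.

\subsection{End of the proof of Theorem~\ref{theo-pt}}\label{subsec-high}
Assume (C2), fix $\be\in[0,\be_c)$, and set
$$\psi:=-\be V-\CP(\be),\qquad \CL f(x):=\sum_{a=0,1}e^{\psi(ax)}f(ax).$$
Then $\Ptop(\psi)=0$ and $\psi\le-\CP(\be)<0$. The Schauder--Tychonoff theorem gives a probability $\nu$ with $\CL^*\nu=\lambda\nu$ for some $\lambda>0$. As $\lambda^n=\int\CL^n1\,d\nu$, formula \eqref{eq-vp} forces $\lambda=1$. The measure $\nu$ has full support, because $\nu([v])=\int e^{S_{|v|}\psi(vx)}\,d\nu(x)>0$.

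\begin{proposition}\label{prop-eig}
The operator $\CL$ is bounded on a Banach algebra $\CB$ of continuous functions, which contains $V$ and the locally constant functions and has norm $\|\cdot\|\ge\|\cdot\|_\infty$. On $\CB$, the number $1$ is an isolated and algebraically simple eigenvalue of $\CL$, with an eigenfunction $u>0$.
\end{proposition}

We first deduce the theorem. Normalize $u$ by $\int u\,d\nu=1$ and let $f\in\CB$ be real. The operators $\CL_t:=\CL(e^{tf}\,\cdot\,)$ depend holomorphically on $t$. In such a family, an isolated simple eigenvalue and its eigenvector have local holomorphic continuations \cite[VII.1.3]{Kato}. So $\CL_tu_t=\lambda_tu_t$ near $t=0$, with $\lambda_0=1$ and $u_0=u$. For small real $t$ we have $\operatorname{Re}u_t\ge c>0$, and thus
$$c\,\CL_t^n1\le|\lambda_t|^n|u_t|\le\|u_t\|_\infty\,\CL_t^n1.$$
By \eqref{eq-vp}, $\Ptop(\psi+tf)=\log|\lambda_t|$, which is analytic in $t$. The choice $f=-V$ shows that $\CP$ is analytic at $\be$.

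Differentiating $\lambda_t\int u_t\,d\nu=\int e^{tf}u_t\,d\nu$ at $0$ gives $\lambda_0'=\int fu\,d\nu$. If $\mu$ is an equilibrium state of $\be\varphi$, then $\Ptop(\psi+tf)\ge t\int f\,d\mu$, with equality at $t=0$. Hence $\int f\,d\mu=\int fu\,d\nu$. Taking indicators of cylinders for $f$, we get $\mu=u\nu$. So the equilibrium state is unique and has full support.

\begin{proof}[Proof of Proposition~\ref{prop-eig}]
\emph{Step 1: the space.}
Define weights on words by $p(\emptyset)=1$ and $p(av)=p(v)\max_{[av]}e^\psi$ for $a=0,1$. If $|v|=n$, then on $[v]$ we have $e^{S_n\psi}\le p(v)\le e^{S_n\psi+o(n)}$, by uniform continuity. So \eqref{eq-vp} gives $\sum_{|v|=n}p(v)=e^{o(n)}$. For continuous $f:\Sigma\to\mathbb C$ put
$$\omega_n(f):=\sum_{|v|=n}p(v)\osc_{[v]}f,\qquad \osc_Af:=\sup_{x,y\in A}|f(x)-f(y)|.$$

We check that $\omega_n(V)$ decays exponentially. Let $\eta\in(0,1]$ be a H\"older exponent in (C2) and $k=\lceil\eta n/2\rceil$. There are $k+1$ admissible words of length $k$. So the words $v$ that begin with one of them have total weight at most $(k+1)e^{-k\CP(\be)+o(n)}$. For any other $v$, the function $d(\cdot,\K)$ is constant and at least $2^{-k}$ on $[v]$, and (C2) gives $\osc_{[v]}V=O(2^{k-\eta n})$. Both contributions to $\omega_n(V)$ are exponentially small.

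Fix $\theta\in(0,1)$ with $\omega_n(V)=O(\theta^n)$. Let $\CB$ consist of the continuous $f$ for which
$$\|f\|:=\|f\|_\infty+\sup_{n\ge0}\theta^{-n}\omega_n(f)<\infty.$$
It contains $V$, $\psi$ and the locally constant functions. It is complete, because each $\omega_n$ is continuous for $\|\cdot\|_\infty$. It is a Banach algebra, because $\osc(f_1f_2)\le\|f_1\|_\infty\osc f_2+\|f_2\|_\infty\osc f_1$.

\emph{Step 2: quasi-compactness.}
We have
$$\osc_{[v]}\CL f\le\sum_{a}\max_{[av]}e^\psi\cdot\big(\osc_{[av]}f+\|f\|_\infty\osc_{[av]}\psi\big).$$
Multiplying by $p(v)$ and summing over $|v|=n$ gives
\begin{equation}\label{eq-LY}
\omega_n(\CL f)\le\omega_{n+1}(f)+\|f\|_\infty\,\omega_{n+1}(\psi).
\end{equation}
In particular $\CL$ is bounded on $\CB$.

The operator $\Pi_kf(x):=f(x_0\ldots x_{k-1}000\ldots)$ is bounded and has finite rank. Put $f_k=f-\Pi_kf$. If $|v|=j\le k$, then $|f_k|\le\osc_{[v]}f$ on $[v]$, and hence $\|\CL^jf_k\|_\infty\le\omega_j(f)$. Also $\omega_{n+k}(f_k)=\omega_{n+k}(f)$. Applying \eqref{eq-LY} $k$ times, we find
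$$
\omega_n(\CL^kf_k)\le\omega_{n+k}(f)+\sum_{j=0}^{k-1}\omega_j(f)\,\omega_{n+k-j}(\psi)
\le\theta^{n+k}\,(1+k\|\psi\|)\,\|f\|.
$$
Therefore $\|\CL^k-\CL^k\Pi_k\|\le(2+k\|\psi\|)\theta^k<1$ for large $k$. When a power of an operator is at distance less than $1$ from a compact operator, every spectral value of modulus at least $1$ is an isolated eigenvalue of finite algebraic multiplicity \cite[VIII.8]{DS}.

\emph{Step 3: the eigenvalue $1$.}
Such a spectral value exists, since $\|\CL^n1\|\ge\int\CL^n1\,d\nu=1$. Suppose that $\CL f=\zeta f$ with $|\zeta|\ge1$ and $0\ne f\in\CB$. Then $|f|\le\CL|f|$. Both sides are continuous and have the same $\nu$-integral, so $\CL|f|=|f|$. If $f(x)=0$, it follows that $f$ vanishes on the dense set $\bigcup_n\s^{-n}(x)$, which is impossible. Thus $u:=|f|\in\CB$ is a strictly positive fixed point of $\CL$.

The same argument shows that a fixed point of $\CL$ which vanishes somewhere is zero. So the fixed points are the multiples of $u$. Finally, $\CL f-f=u$ has no solution, because the left side has $\nu$-integral $0$. Hence the eigenvalue $1$ is algebraically simple.
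\end{proof}

This completes the proof of Theorem~\ref{theo-pt}.

\subsection{The two conditions cannot be omitted}\label{subsec-ex}

\subsubsection{Condition {\rm(C1)}}
If $\mu\ne\mu_\K$ is invariant and $\int V\,d\mu=0$, then $\mu$ is an equilibrium state whenever $\mu_\K$ is, so (2) fails. This does happen in $\CX_1$. Take $g=1$, let $-h$ be the indicator of $[11]$, and let $\mu$ be the Dirac mass at $111\ldots$.

\subsubsection{Condition {\rm(C2)}}
We insert a potential of Hofbauer's type away from $\K$. Let $Y$ be the subshift of sequences without $00$, whose entropy is $\log\ga$. Let $\tau(x)\in[1,\infty]$ be the length of the longest prefix of $x$ without $00$. With $\eps=1/200$ and a large constant $M$, put
$$V:=\eps+M\tau^{-1/2}\ \text{ on }\{\de\le5\},\qquad V:=1/\de\ \text{ on }\{\de>5\}.$$
Then $V\in\CX_1$, with $h=0$, and $V>0$ off $\K$. We claim that
\begin{equation}\label{eq-ex}
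\CP(\be)=s:=\log\ga-\be\eps\qquad\text{for }1\le\be\le2.
\end{equation}
An admissible word without $00$ is alternating and avoids $10101$, so its length is at most $5$. Hence $V=\eps$ on $Y$, and the measure of maximal entropy of $Y$ gives $\CP(\be)\ge s$.

For the other inequality, use the points $x^v=v000\ldots$ in \eqref{eq-vp}. We may keep only the words $v$ that begin and end with $0$, as this does not affect the growth rate. Cut $v$ between any two consecutive zeros. Each piece begins and ends with $0$ and avoids $00$, so there are at most $\ga^k$ possible pieces of length $k$. The admissible ones are $0$, $010$ and $01010$.

In any other piece, of length $k$, we have $\de\le5$ and $\tau\le k$ at the first $\max(1,k-5)\ge k/6$ sites. Such a piece contributes at least $\eps(k-5)+M\sqrt k/6$ to $S_nV(x^v)$. Since $e^s>1.6$, we obtain $\sum_ve^{-\be S_nV(x^v)-sn}\le\sum_{m\ge1}Q^m$, where $m$ counts the pieces and
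$$Q=1.6^{-1}+1.6^{-3}+1.6^{-5}+e^{10\eps}\sum_{k\ge1}e^{-M\sqrt k/6}.$$
The first three terms add up to less than $0.97$. So $Q<1$ for large $M$, which proves \eqref{eq-ex}.

It follows that $\be_c>2$. Yet for $1\le\be\le2$ there is an equilibrium state supported on $Y$. Moreover $\CP$ is not analytic on $[0,\be_c)$, since \eqref{eq-ex} would then give $\CP(0)=\log\ga$ instead of $\log2$.

\end{document}
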